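\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\PAut}{\mathrm{PAut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of f.g.-universality for partitioned cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 37B10; Secondary 20B27.}
\footnotetext{\emph{Key words and phrases}: reversible cellular automata, partial shift, conveyor belt.}}

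\begin{abstract}
We give a short, self-contained proof of a theorem of Salo: on a full shift with two tracks, over alphabets of sizes $m \geq 2$ and $n \geq 3$, the partial shifts and symbol permutations generate a group in which every finitely generated group of reversible cellular automata embeds. One product formula in $S_3$ supplies the necessary reversible gates, for all $m$ and $n$ at once. An automaton running on a long conveyor belt is then written as a product of these gates by comparing it with the same automaton running on short belts.
\end{abstract}

\section{Introduction}

The reversible cellular automata on a finite alphabet $A$, that is, the homeomorphisms of $A^\Z$ commuting with the shift, form a group $\RCA(A)$. For $|A| \geq 2$ this group has a rich supply of subgroups and is not finitely generated \cite{BLR,KR}. Salo \cite{Sa22} discovered that all of its finitely generated subgroups nevertheless fit inside a single one, whose generators can be taken to be very simple.

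Suppose $A = B \times C$, so that a configuration consists of two tracks. The group $\PAut[B;C]$ is generated by the shifts of the individual tracks and by the permutations of $A$, applied in all cells at once. It is written $\PAut[m;n]$ when $|B| = m$ and $|C| = n$. Let $\RCA_r(A)$ be the set of $f \in \RCA(A)$ such that both $f$ and $f^{-1}$ have radius at most $r$.

\begin{definition}[\cite{Sa22}]
A subgroup of a group $K$ is \emph{f.g.-universal} if it contains an isomorphic copy of each finitely generated subgroup of $K$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Sa22}.

\begin{theorem}[Salo]\label{thm:main}
Let $|B| \geq 2$ and $|C| \geq 3$. For every finite alphabet $D$ and every $r \geq 1$, the group $\langle \RCA_r(D) \rangle$ embeds in $\PAut[B;C]$. In particular, $\PAut[B;C]$ is f.g.-universal in $\RCA(B \times C)$.
\end{theorem}

The second sentence follows from the first with $D = B \times C$, since a finite set of automata lies in some $\RCA_r(D)$. The theorem is proved in Section~\ref{sec:universal}, with no appeal to outside results beyond elementary facts about permutations. In Section~\ref{sec:cor} we deduce Salo's result that three involutions suffice to generate an f.g.-universal group.

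The only earlier proof we know is the one in \cite{Sa22}; the later papers \cite{Sa20a,Sa20b} build on it. It has four parts. First, a gate on two cells is built under a marker, by a commutator calculation whose side effects are followed through several cases and which is done separately for even and for general $m$. Second, an induction shows that gates on two cells generate all even permutations of longer words. Third, an automaton on a doubled conveyor belt is factored into gates, using Kari's stairs and his formula for their number \cite{Ka96}. Fourth, the embedding theorem of Kim and Roush \cite{KR} changes the alphabet. Here the first two parts are replaced by a direct construction (Lemmas~\ref{lem:key} and~\ref{lem:gates}), the third by a locality observation (Lemma~\ref{lem:splice}), and the fourth is not needed.

\subsection{Outline of the proof}

We keep Salo's plan. The first track carries markers, the second carries data, and automata are simulated on conveyor belts under runs of markers. The belts themselves go back to \cite{KR,Sa18}.

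In Section~\ref{sec:gates} we show that any even permutation of words can be applied under markers that are far enough apart. It suffices to rotate one symbol when all its neighbours are $0$. A product of conjugates of a rotation does this, except that it may also exchange $1$ and $2$ in the neighbouring cells. These exchanges are invisible when the neighbours are all $0$, and otherwise they cancel on squaring, so there is no need to know where they occur.

In Section~\ref{sec:universal} we cut a belt into short closed belts. Running an automaton $f$ on the short belts is a layer of gates. Running $f^{-1}$ on the short belts and then $f$ on the long belt changes nothing except near the cuts, so it is a second layer of gates. Together the two layers run $f$ on the long belt.

Several ingredients have precedents. Lemma~\ref{lem:one} is from \cite{Sa22}, and Lemma~\ref{lem:gates} is a version of a lemma there, with more room between the markers. The auxiliary maps in Lemma~\ref{lem:key} are variants of Salo's, and he too removes some side effects by squaring. Formula~\eqref{eq:and} is the Fourier expansion of a conjunction, familiar from computation over finite groups \cite{Ba89,BST}. Lemma~\ref{lem:cycles} is classical; see \cite{BKS}. The principle that a one-dimensional automaton which can be cut locally is a product of two layers of gates appears in the index theory of Gross, Nesme, Vogts and Werner \cite{GNVW}. The point here is that conveyor belts come with their cuts already made.

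\section{Definitions}

Intervals are sets of integers, and maps are composed from right to left. The shift is $\sigma(x)_i = x_{i+1}$. For a word $u$, the cylinder $[u]_i$ consists of the configurations in which $u$ occurs starting at position $i$.

Throughout, $B = \{0,\ldots,m-1\}$ and $C = \{0,\ldots,n-1\}$ with $m \geq 2$ and $n \geq 3$. Configurations are pairs $(x,y) \in B^\Z \times C^\Z$. The group $G = \PAut[B;C]$ is generated by the \emph{partial shifts}
\[ \sigma_1(x,y) = (\sigma(x),y), \qquad \sigma_2(x,y) = (x,\sigma(y)) \]
and the \emph{symbol permutations}, which apply one element of $\Sym(B \times C)$ to every pair $(x_i,y_i)$. Renaming the symbols of $B$ or of $C$ is conjugation by a symbol permutation, and so preserves $G$.

A clopen set $F \subset B^\Z$ is \emph{$p$-sparse} if $F \cap \sigma^i(F) = \emptyset$ for $0 < i < p$. Let $I$ be a finite interval, let $F$ be $|I|$-sparse, and let $\pi \in \Sym(C^I)$. The \emph{controlled permutation} $\pi^F$ fixes $x$ and applies $\pi$ to the subword $y_{i+I}$ for every $i$ with $\sigma^i(x) \in F$. These subwords are disjoint, so $\pi \mapsto \pi^F$ is a homomorphism. Replacing $I$ by $I-j$ and $F$ by $\sigma^j(F)$ does not change the map. We identify $C^\ell$ with $C^{[0,\ell-1]}$; in particular $\pi^F$ is defined for every $\pi \in \Sym(C)$ and every clopen $F$.

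\section{Generating the controlled permutations}\label{sec:gates}

\subsection{A product formula}

Let $\rho = (0\;1\;2)$ and $\tau = (1\;2)$ in $\Sym(C)$. Note that $\tau\rho\tau = \rho^{-1}$ and that $\tau$ fixes $0$. If $S$ is a finite set of even size and $N \subset S$, then
\begin{equation}\label{eq:and}
\prod_{T \subset S} \tau^{|T \cap N|}\, \rho\, \tau^{|T \cap N|} =
\begin{cases} \rho & \text{if } N = \emptyset, \\ \id & \text{otherwise,} \end{cases}
\end{equation}
whatever the order of the factors. Indeed, the product is $\rho$ to the power $\sum_T (-1)^{|T \cap N|}$. This sum is $2^{|S|} \equiv 1 \pmod 3$ if $N$ is empty, and $0$ otherwise.

\begin{lemma}\label{lem:one}
If $\pi \in \Alt(C)$ and $F \subset B^\Z$ is clopen, then $\pi^F \in G$.
\end{lemma}

\begin{proof}
Since $3$-cycles generate $\Alt(C)$ and symbols can be renamed, we may take $\pi = \rho$. By splitting $F$ into disjoint cylinders, we may take $F = \{x : x_S = u\}$, where $S$ is an interval of even size and $u \in B^S$. For $k \in S$, let $t_k$ apply $\tau$ to $y_i$ whenever $x_{i+k} \neq u_k$. This is a symbol permutation conjugated by $\sigma_1^k$, so it lies in $G$. Put $t_T = \prod_{k \in T} t_k$, and regard $\rho$ as a symbol permutation acting on the second track. Then $\prod_{T \subset S} t_T\, \rho\, t_T = \rho^F$, by \eqref{eq:and} applied in each cell $i$ with $N = \{k \in S : x_{i+k} \neq u_k\}$.
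\end{proof}

The same formula lets the second track control itself.

\begin{lemma}\label{lem:key}
Let $\ell \geq 1$ and $I = [-\ell+1,\ell-1]$. Let $\kappa \in \Sym(C^I)$ be the $3$-cycle which applies $\rho$ to coordinate $0$ when all other coordinates contain $0$. Then $\kappa^F \in G$ for every $2\ell$-sparse clopen set $F$.
\end{lemma}

\begin{proof}
The map $\kappa^F$ is the product of the maps $\kappa^{F \cap [b]_0}$ for $b \in B$. After renaming symbols we may therefore assume $F \subset [0]_0$. Put $S = I \setminus \{0\}$, a set of even size, and for $j \in \Z$ put
\[ N_j = N_j(y) = \{k \in S : y_{j+k} \neq 0\}. \]

Let $t$ be the symbol permutation applying $\tau$ to $y_j$ whenever $x_j = 0$. For $k \in S$, let $s_k$ apply the transposition $(0\;1)$ to $x_j$ whenever $y_{j+k} \neq 0$. This is a symbol permutation conjugated by $\sigma_2^k$. Neither map changes the set of zeros of $y$. Hence $(s_k t)^2$ fixes $x$, and it applies $\tau$ to $y_j$ precisely when $x_j \in \{0,1\}$ and $y_{j+k} \neq 0$, this being the only case in which exactly one of the two applications of $t$ finds $x_j = 0$. For $T \subset S$, the element
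\[ g_T = \prod_{k \in T} (s_k t)^2 \in G \]
thus applies $\tau^{|T \cap N_j|}$ to $y_j$ at each $j$ with $x_j \in \{0,1\}$, and does nothing else.

By Lemma~\ref{lem:one}, $a_T = g_T\, \rho^F g_T$ lies in $G$. It fixes $x$. Call $i$ a \emph{centre} if $\sigma^i(x) \in F$, and call $i+I$ its \emph{window}. The windows are disjoint. The three factors of $a_T$ create or destroy zeros of $y$ only at centres, so they preserve $N_i$ for each centre $i$. We claim the following.
\begin{enumerate}
\item[(a)] At a centre $i$, the map $a_T$ applies $\tau^{|T \cap N_i|}\rho\,\tau^{|T \cap N_i|}$.
\item[(b)] At each other cell of the window of $i$, it applies $\tau$ or the identity, and the choice is determined by $x$, $y_i$ and $N_i$.
\item[(c)] It changes nothing outside the windows.
\end{enumerate}
Item (a) holds because $x_i = 0$. A cell $j$ which is not a centre is touched only by the two copies of $g_T$, and their effects cancel unless $\rho^F$ alters $N_j$. For that, $j$ must lie in the window of some centre $i$, which gives (c). In that window, $y_j$ receives $\tau$ if and only if $x_j \in \{0,1\}$, $i-j \in T$, and exactly one of the old and new values of $y_i$ is $0$. With (a), this gives (b).

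Now let $h = \prod_{T \subset S} a_T$, in any fixed order. Then $h$ also satisfies (b) and (c), since by (a) the successive values of $y_i$ are determined by its initial value and $N_i$. Consider the window of a centre $i$.

If $N_i = \emptyset$, then $h$ applies $\rho$ to $y_i$ by \eqref{eq:and}, and the other cells contain $0$, which $\tau$ fixes. So $h^4$ applies $\rho^4 = \rho$ to $y_i$ and leaves the rest of the window alone.

If $N_i \neq \emptyset$, then $h$ fixes $y_i$ by \eqref{eq:and}. It also preserves $x$ and $N_i$, so by (b) a second application of $h$ applies $\tau$ in the same cells as the first. So $h^2$ is trivial on the window.

Therefore $\kappa^F = h^4 \in G$.
\end{proof}

\subsection{From $3$-cycles to all even permutations}

\begin{lemma}\label{lem:cycles}
Let $H$ be generated by a set of $3$-cycles of a finite set $Y$, where $|Y| \geq 3$. If $H$ is transitive on $Y$, then $H = \Alt(Y)$.
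\end{lemma}

\begin{proof}
Choose $Z \subset Y$ maximal with $|Z| \geq 3$ and $\Alt(Z) \leq H$, and suppose $Z \neq Y$. By transitivity, the support of some generator $c$ meets both $Z$ and its complement. Then $H$ contains a cycle $(a\;b\;v)$ with $a,b \in Z$ and $v \notin Z$. Indeed, either $c$ is such a cycle, or $c$ moves just one point $e \in Z$, and we take $c\,(a\;b\;e)\,c^{-1}$ with distinct $a,b \in Z \setminus \{e\}$. The cycles $(a\;b\;z)$ with $z \in (Z \cup \{v\}) \setminus \{a,b\}$ generate $\Alt(Z \cup \{v\})$, contradicting maximality.
\end{proof}

\begin{lemma}\label{lem:gates}
If $\pi \in \Alt(C^\ell)$ and $F$ is a $2\ell$-sparse clopen set, then $\pi^F \in G$.
\end{lemma}

\begin{proof}
Call a $3$-cycle of words a \emph{$j$-rotation} if its three words differ only in coordinate $j$. With $I$ as in Lemma~\ref{lem:key}, consider the group
\[ \Gamma = \{\theta \in \Sym(C^I) : \theta^F \in G\}. \]
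It contains $\kappa$. By Lemma~\ref{lem:one}, applied to translates of $F$, it also contains the even permutations of any single coordinate. As $\Alt(C)$ is transitive on symbols and on $3$-element sets of symbols, conjugating $\kappa^{\pm 1}$ shows that $\Gamma$ contains all $0$-rotations of $C^I$.

Let $0 \leq j < \ell$ and $J = [-j,\ell-1-j] \subset I$. A $0$-rotation of $C^J$, viewed as a permutation of $C^I$, is a product of $0$-rotations of $C^I$, one for each way of filling $I \setminus J$. So it lies in $\Gamma$. Using this with $\sigma^j(F)$ in place of $F$, we get $\theta^F \in G$ for every $j$-rotation $\theta$ of $C^\ell$. The rotations generate a transitive group on $C^\ell$, since they can change any one coordinate to any value. By Lemma~\ref{lem:cycles} this group is $\Alt(C^\ell)$.
\end{proof}

\section{Universality of $\PAut[B;C]$}\label{sec:universal}

Fix a finite alphabet $D$ and $r \geq 1$.

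\subsection{Splicing conveyor belts}

A \emph{box} is an array of \emph{registers} with two rows and $6r$ columns. Each register holds a symbol of $D$. Consider any family of boxes placed along a line, and a set $\Lambda$ of \emph{links}, each of which joins the facing sides of two consecutive boxes.

Define a permutation $s_\Lambda$ of the registers as follows. It steps one column to the right in the top row and one column to the left in the bottom row, passing from box to box across links. A step that would leave a box through a side with no link goes instead to the other register of the same column. The orbits of $s_\Lambda$ are the conveyor belts; see Figure~\ref{fig:belts}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,>=stealth]
\foreach \x in {0,3,8,11} { \draw[gray] (\x,0) rectangle +(3,1.4); }
\foreach \a/\b in {0.25/2.75, 3.25/5.75, 8.25/13.75} {
  \draw[thick,rounded corners=6pt] (\a,0.3) rectangle (\b,1.1);
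  \draw[thick,->] (\a+0.8,1.1) -- +(0.4,0);
  \draw[thick,->] (\b-0.8,0.3) -- +(-0.4,0);
}
\end{tikzpicture}
\caption{The belts on two consecutive boxes, without and with a link.}
\label{fig:belts}
\end{figure}

For a filling $d$ of the registers and a register $p$, let $d^p = (d(s_\Lambda^i p))_{i \in \Z} \in D^\Z$ be the sequence read along the belt from $p$. An automaton $f \in \RCA(D)$ acts on fillings by
\[ f_\Lambda(d)(p) = f(d^p)_0. \]
Since $f$ commutes with the shift, $f_\Lambda(d)^p = f(d^p)$. Hence $f \mapsto f_\Lambda$ is a homomorphism to the group of permutations of the fillings. It is injective if $s_\Lambda$ has an infinite orbit, because for $p$ in that orbit $d^p$ ranges over all of $D^\Z$.

\begin{lemma}\label{lem:splice}
Let $f \in \RCA_r(D)$, and put $\Phi_\Lambda = f_\Lambda \circ f_\emptyset^{-1}$. If $\Lambda$ and $\Lambda'$ are disjoint sets of links, then $\Phi_{\Lambda \cup \Lambda'} = \Phi_\Lambda \circ \Phi_{\Lambda'}$.
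\end{lemma}

\begin{proof}
The value $\Phi_\Lambda(d)(p)$ is the local rule of $f$ applied to the values of $f_\emptyset^{-1}(d)$ at the registers $s_\Lambda^i p$ with $|i| \leq r$.

Suppose $p$ is not in the $r$ columns on either side of a link of $\Lambda$. Then $s_\Lambda^i p = s_\emptyset^i p$ for $|i| \leq r$, so $\Phi_\Lambda(d)(p) = f_\emptyset(f_\emptyset^{-1}(d))(p) = d(p)$.

Suppose $p$ is in the $r$ columns on either side of $\lambda \in \Lambda$. The registers consulted in computing $\Phi_\Lambda(d)(p)$ are reached from $p$ by at most $r$ steps of $s_\Lambda^{\pm 1}$, followed by at most $r$ steps of $s_\emptyset^{\pm 1}$. They lie in the $3r$ columns on either side of $\lambda$, that is, in the two half-boxes that meet at $\lambda$, and no other link is encountered.

Thus $\Phi_\Lambda$ applies one and the same map, independent of $\Lambda$, to the pair of half-boxes at each link of $\Lambda$, and does nothing else. The pairs at different links are disjoint, and the lemma follows.
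\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the set of fillings of one box. Choose $L \geq 2$ with $|C|^L \geq 2|Q|$, and identify $Q \times \{0,1\}$ with a subset $V$ of $C^L$. A word of $V$ thus encodes a filled box and one \emph{spare bit}. Let $w = 10^{4L-1} \in B^{4L}$. Distinct occurrences of $w$ cannot overlap.

Given $(x,y)$, divide each occurrence of $w$ in $x$ into four intervals of length $L$, and give them the colours $0,1,2,3$ from left to right. Regard such an interval as a filled box if the subword of $y$ on it belongs to $V$. Let $\Lambda$ consist of the links between all pairs of boxes whose intervals are adjacent. For $f \in \RCA(D)$, define $\hat f(x,y)$ by applying $f_\Lambda$ to the registers, keeping $x$, the spare bits, and all symbols outside the boxes unchanged.

The new configuration has the same boxes and links as the old one. So $f \mapsto \hat f$ is a homomorphism from $\RCA(D)$ to the group of all permutations of $B^\Z \times C^\Z$. It is injective, because when $x = \cdots www \cdots$ and every interval is a box, the top rows form an infinite orbit of $s_\Lambda$. It remains to show that $\hat f \in G$ for $f \in \RCA_r(D)$.

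Let $\beta \in \Sym(C^L)$ act on $V$ by applying $f_\emptyset$ to the encoded box. Let $\gamma \in \Sym(C^{2L})$ act on $V \times V$ by applying $\Phi_{\{\lambda\}}$ to the two encoded boxes, where $\lambda$ is the link between them. Both keep the spare bits, and both fix all other words. Each consists of two identical copies of one permutation, one copy for each value of a spare bit, so $\beta$ and $\gamma$ are even. Put
\[ E_j = [w]_{-jL} \quad (0 \leq j \leq 3), \qquad F_j = E_j \quad (0 \leq j \leq 2), \qquad F_3 = [ww]_{-3L}. \]
Then $\sigma^i(x) \in E_j$ says that an interval of colour $j$ starts at $i$, and $\sigma^i(x) \in F_j$ says in addition that another coloured interval starts at $i+L$. All these sets are $4L$-sparse, so $\beta^{E_j}$ and $\gamma^{F_j}$ lie in $G$ by Lemma~\ref{lem:gates}.

These eight maps change only the contents of registers. The product of the $\beta^{E_j}$ acts on them as $f_\emptyset$. The map $\gamma^{F_j}$ acts as $\Phi_{\Lambda_j}$, where $\Lambda_j$ is the set of links in $\Lambda$ whose left box has colour $j$. By Lemma~\ref{lem:splice},
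\[ f_\Lambda = \Phi_\Lambda\, f_\emptyset = \Phi_{\Lambda_0} \Phi_{\Lambda_1} \Phi_{\Lambda_2} \Phi_{\Lambda_3}\, f_\emptyset, \]
and therefore
\begin{equation}\label{eq:final}
\hat f = \gamma^{F_0} \gamma^{F_1} \gamma^{F_2} \gamma^{F_3}\, \beta^{E_0} \beta^{E_1} \beta^{E_2} \beta^{E_3} \in G. \qedhere
\end{equation}
\end{proof}

\section{A corollary}\label{sec:cor}

For completeness we also recover the small generating sets of \cite{Sa22,Sa20a}, by a wreath product argument in the style of B.~H. and H.~Neumann \cite{NN}. Only in this section do we use the theorem of Kim and Roush \cite{KR} that $\RCA(D)$ embeds in $\RCA(A)$ for all finite alphabets $D$ and $A$ with $|A| \geq 2$.

\begin{corollary}[Salo]
If $|A| \geq 2$, then $\RCA(A)$ has an f.g.-universal subgroup generated by an involution and one further element, and an f.g.-universal subgroup generated by three involutions.
\end{corollary}

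\begin{proof}
Primes denote commutator subgroups. The groups $\Alt(C^L)$ and $\Alt(C^{2L})$ are perfect, so the factors in \eqref{eq:final} lie in $G''$. Hence every finitely generated group of reversible cellular automata embeds in $G''$. By \cite{KR}, it suffices to embed $G''$ in groups of the two stated kinds over any alphabet.

If $K \leq \RCA(D)$ and $|D| \geq 2$, then $K \wr S_k$ embeds in $\RCA(D^k)$, acting on $k$ tracks. We use the following observation twice. Suppose that $M \leq K \wr S_k$ and that, for any two members of a generating set of $K$, some two elements of $M \cap K^k$ act as these generators on one fixed track and are not both nontrivial on any other track. Then $M$ contains a copy of $K'$ on the fixed track, since it contains the commutators of the generators there, and all their conjugates.

Let $g_1,\ldots,g_p$ generate $G$. Let $H \leq G \wr S_3$ be generated by the track swaps $(1\;2)$ and $(1\;3)$ and their conjugates by the elements $(g_i,1,1)$. It contains $(g_i,g_i^{-1},1)$ and $(g_j,1,g_j^{-1})$ for all $i,j$, hence a copy of $G'$. Write $h_1,\ldots,h_q$ for the involutions generating $H$.

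Now take $k = 2^{q+1}$ tracks, indexed by $\Z/k\Z$. Let $z \in H \wr S_k$ rotate the tracks by one step, and let $e$ be the involution that acts as $h_i$ on track $2^i$ for $1 \leq i \leq q$, and trivially elsewhere. The differences $2^a - 2^i$ with $1 \leq a,i \leq q$ and $a \neq i$ are nonzero and distinct modulo $k$. So for $i \neq j$, the conjugates of $e$ by powers of $z$ that bring $h_i$ and $h_j$ to track $0$ are both nontrivial on that track only. Thus $\langle e,z \rangle$ contains a copy of $H'$, and so of $G''$. Finally, $z$ is the product of two reflections of $\Z/k\Z$, and these two together with $e$ are the required three involutions.
\end{proof}

\end{document}
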